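\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KM}{\operatorname{KM}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\title{Kesten--McKay law and extreme eigenvalues\\for localizations of Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kunisky's conjecture that the common neighborhood of any $d$ vertices in a large Paley graph has a Kesten--McKay spectrum with parameter $2^d$, along with the character sum estimates he proposed as a route to it.
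We also bound the extreme eigenvalues for almost every choice of these vertices, with the optimal exponential rate in $d$.
As a consequence, almost every $d$-clique in the Paley graph of order $q$ extends only to cliques of size at most $2^{-d/2+O(\sqrt d)}\sqrt q$.
\end{abstract}

\section{Introduction}

Paley graphs are a standard test of how closely an explicit object can imitate a random one.
Let $q\equiv1\bmod4$ be a prime power, and let $\chi$ denote the quadratic character of $\F_q$, with $\chi(0)=0$.
The \textbf{Paley graph} $G_q$ has vertex set $\F_q$, with $x$ and $y$ adjacent when $\chi(x-y)=1$.
An eigenvalue computation shows that its cliques have size at most $\sqrt q$.
For prime $q$, the clique number is believed to be polylogarithmic, yet the best published bound is about $\sqrt{q/2}$, due to Hanson and Petridis~\cite{HansonP:21}; see also~\cite{DiBenedettoSW:21}.

One approach to this square-root barrier is to fix a few vertices of the clique before computing eigenvalues.
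Given a nonempty set $A\subseteq\F_q$, the \textbf{localization} of $G_q$ at $A$ is the subgraph induced on
\[
N(A):=\{x\in\F_q:\chi(x-a)=1\text{ for every }a\in A\},
\]
and its \textbf{degree} is $d:=|A|$.
For example, the localization of $G_{13}$ at $\{0\}$ is the hexagon with vertices $1,4,3,12,9,10$.
Weil's bound gives $|N(A)|=2^{-d}q+O(d\sqrt q)$.
Convex relaxations of the clique number of localizations were studied numerically in~\cite{MagsinoMP:19b}, and they are the subject of several open problems in~\cite{BandeiraDLNR:26}.

Localizations may also be viewed as subensembles of the Paley equiangular tight frame.
The \textbf{Paley conference matrix} $S$ is indexed by $\F_q\cup\{\infty\}$, with
\[
S_{xy}=\chi(x-y),\qquad S_{x\infty}=S_{\infty x}=1,\qquad S_{\infty\infty}=0\qquad(x,y\in\F_q).
\]
It is symmetric and satisfies $S^2=qI$.
We write $S_A$ for its principal submatrix indexed by $N(A)$.
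The localization then has adjacency matrix $\frac12(S_A+J-I)$, where $J$ is the all-ones matrix.
If a clique $K$ contains $A$, then $S_A$ restricts to $J-I$ on $K\setminus A$, and so
\begin{equation}
\label{eq.clique}
|K|\leq d+1+\|S_A\|_{2\to2}.
\end{equation}

The \textbf{empirical spectral distribution} $\mu_T$ of a symmetric matrix $T$ is the probability measure that gives equal mass to each of its eigenvalues, repeated according to multiplicity.
The \textbf{Kesten--McKay distribution} $\mu_{\KM(v)}$ with parameter $v\geq2$ has density
\[
\frac{v\sqrt{4(v-1)-t^2}}{2\pi(v^2-t^2)},\qquad |t|<2\sqrt{v-1}.
\]
Magsino, Mixon and Parshall~\cite{MagsinoMP:19} proved that this is the limiting spectrum of a random principal submatrix of $\frac{v}{\sqrt q}S$ in which each index is kept independently with probability $1/v$.
Kunisky~\cite{Kunisky:23} conjectured that for prime $q$, the deterministic index set $N(A)$ produces the same limit with $v=2^d$.
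(He works with adjacency matrices and non-neighborhoods of independent sets. Multiplication by a nonsquare exchanges edges with non-edges, and a rank-one perturbation does not affect the limit.)
He proved the case $d=1$, which is tied to the equidistribution of Jacobi sums~\cite{Xi:22}, and gave numerical evidence for larger $d$.
To our knowledge, the general case has remained open.
Our first result settles it.

\begin{theorem}
\label{thm.bulk}
Fix $d\in\mathbb{N}$ and put $v=2^d$.
For every sufficiently large prime power $q\equiv1\bmod4$, every $A\subseteq\F_q$ of size $d$, and every $1$-Lipschitz $\varphi\colon\mathbb{R}\to\mathbb{R}$, it holds that
\[
\bigg|\int_\mathbb{R}\varphi~d\mu_{\frac{v}{\sqrt q}S_A}-\int_\mathbb{R}\varphi~d\mu_{\KM(v)}\bigg|\lesssim_d\frac1{\log q}.
\]
In particular, along any sequence of localizations of degree $d$ with $q\to\infty$, the empirical spectral distribution of $\frac{v}{\sqrt q}S_A$ converges weakly to $\mu_{\KM(v)}$.
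\end{theorem}

Using a criterion from~\cite{Kunisky:23b}, Kunisky reduced his conjecture to estimates for the \textbf{necklace character sums}
\[
\Sigma(Z_1,\ldots,Z_k):=\sum_{x_1,\ldots,x_k\in\F_q}\prod_{j=1}^k\chi(x_{j+1}-x_j)\chi_{Z_j}(x_j),
\qquad
\chi_Z(x):=\prod_{z\in Z}\chi(x-z),
\]
where $x_{k+1}:=x_1$.
Operator norms bound these sums by $q^{k/2+1}$, and he conjectured further cancellation whenever every $Z_j$ is nonempty.
We obtain this with a power saving.

\begin{theorem}
\label{thm.necklace}
If $Z_1,\ldots,Z_k\subseteq\F_q$ are nonempty and their union has size $d$, then
\[
|\Sigma(Z_1,\ldots,Z_k)|\leq3(d+2)^{k+1}q^{(k+1)/2}.
\]
\end{theorem}

To apply \eqref{eq.clique}, one needs the extreme eigenvalues, which weak convergence does not control.
Kunisky also conjectured that for prime $q$, the least eigenvalue of every sequence of localizations converges to the edge of the limiting law, and he showed that the clique number would then be $o(\sqrt q)$.
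For $S_A$, this edge has magnitude about $2^{1-d/2}\sqrt q$.
We bound the entire spectrum at this scale, up to a factor $2^{O(\sqrt d)}$, for almost every $A$.

\begin{theorem}
\label{thm.edge}
Fix $d,i\in\mathbb{N}$ and put $L_d:=d+2\log_2(d+2)$.
If $A$ is drawn uniformly from the subsets of $\F_q$ of size $d$, then
\[
\mathbb{P}\Big\{\|S_A\|_{2\to2}>4^i\cdot2^{1-d/2}\sqrt q\Big\}\lesssim_{d,i}q^{1-i(i-1)/L_d}.
\]
Consequently, there is a universal constant $C$ such that all but an $O_d(1/q)$ fraction of the $d$-cliques of $G_q$ are contained in no clique of size greater than $d+1+2^{-d/2+C\sqrt d}\sqrt q$.
\end{theorem}

Thus, for every $\varepsilon>0$, a typical clique of a suitable constant size cannot be extended to one of size $\varepsilon\sqrt q$.
By Theorem~\ref{thm.bulk}, the rate $2^{-d/2}$ in the norm bound is optimal.
We do not prove the least eigenvalue conjecture, and we do not improve the bound on the clique number of $G_q$ itself.
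In fact, our arguments apply to every prime power $q\equiv1\bmod4$, and in this generality an exceptional set is unavoidable.
When $q$ is a square, the subfield $\F_{\sqrt q}$ is a clique, so \eqref{eq.clique} gives $\|S_A\|_{2\to2}\geq\sqrt q-d-1$ for each of its subsets $A$ of size $d$.

Our starting point is the idea behind~\cite{MagsinoMP:19}: expand a moment into closed walks, and repeatedly use $S^2=qI$ to sum out indices, so that only tree-like contributions survive.
For a localization, this process stops at products in which $S$ alternates with diagonal matrices of characters, and there is no independence with which to discard them.
We control these products with Katz's middle convolution~\cite{Katz:96}.
The resulting moment estimate holds at each vertex and for walks of logarithmic length, which forces outlying eigenvectors to be delocalized.
We then show that one additional random vertex shrinks nearly all delocalized outliers.
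Section~2 derives the three theorems from a single lemma, which is proved in Section~3.

\subsection{Notation}

Throughout, $q\equiv1\bmod4$ is a prime power.
We put $U:=q^{-1/2}S$ and $T_A:=q^{-1/2}S_A$, so that $U$ is an orthogonal involution and $\|T_A\|_{2\to2}\leq1$.
Here $\|\cdot\|_{2\to2}$ is the operator norm, and $\|\cdot\|_F$ will denote the Frobenius norm.
The standard basis vectors are denoted by $e_y$.
For symmetric matrices, $T\preceq T'$ means that $T'-T$ is positive semidefinite, and $n(T,\lambda)$ is the number of eigenvalues of $T$ that exceed $\lambda$.
We write $f\lesssim_\theta g$ or $f=O_\theta(g)$ if $|f|\leq c\cdot g$ for some $c>0$ depending only on $\theta$.
Without a subscript, the constant is universal.

\section{Proofs of the main results}

We will recognize the limiting distribution from the following description of its moments.

\begin{proposition}[Kesten~\cite{Kesten:59}, McKay~\cite{McKay:81}]
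\label{prop.km}
For integers $v\geq2$ and $k\geq0$, the probability that the simple random walk on the $v$-regular tree is at its starting point after $k$ steps equals
\[
m_k(v):=\int_\mathbb{R}(t/v)^k~d\mu_{\KM(v)}(t).
\]
\end{proposition}

Next, we describe the products that cannot be shortened using $U^2=I$.
A diagonal matrix $D$ indexed by $\F_q\cup\{\infty\}$ is an \textbf{$A$-twist} if its entries lie in $[-1,1]$ and there is a nonempty $Z\subseteq A$ such that $D_{xx}=\chi_Z(x)$ for every $x\in\F_q\setminus A$.

\begin{lemma}[Key delocalization lemma]
\label{lem.key}
Suppose $|A|=d\geq1$ and $k\geq1$, and let $D_1,\ldots,D_{k-1}$ be $A$-twists.
Then for every $y\in\F_q\setminus A$, it holds that
\[
\|UD_{k-1}U\cdots UD_1Ue_y\|_\infty\leq\frac{2(d+2)^{k+1}}{\sqrt q}.
\]
\end{lemma}

This is the only step that requires algebraic geometry, and we postpone it to Section~3.
The necklace estimate follows by summing diagonal entries.

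\begin{proof}[Proof of Theorem~\ref{thm.necklace}]
Put $A:=Z_1\cup\cdots\cup Z_k$, and let $D_j$ be the $A$-twist whose diagonal is $\chi_{Z_j}$ on $\F_q$ and $0$ at $\infty$.
Then
\[
\Sigma(Z_1,\ldots,Z_k)=q^{k/2}\tr(D_kU\cdots D_1U).
\]
The diagonal entry of this product at $\infty$ vanishes, and those indexed by $A$ have magnitude at most $1$.
Lemma~\ref{lem.key} bounds the others.
The trace therefore has magnitude at most $d+2(d+2)^{k+1}\sqrt q\leq3(d+2)^{k+1}\sqrt q$.
\end{proof}

We now compute the moments of $T_A$ at an individual vertex.
It is convenient to record the cancellations from $U^2=I$ as reductions of words in a group.

\begin{lemma}
\label{lem.moments}
If $|A|=d\geq1$, then for every $y\in N(A)$ and $k\geq0$, it holds that
\[
\big|(T_A^k)_{yy}-m_k(2^d)\big|\leq\frac{2(d+2)^{k+1}}{\sqrt q}.
\]
\end{lemma}

\begin{proof}
For each $a\in A$, let $R_a$ be the diagonal matrix with entries $1$ on $N(\{a\})$ and $-1$ on the rest of $\F_q\cup\{\infty\}$.
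Put $H:=(\mathbb{Z}/2\mathbb{Z})^A$, and let $\Gamma$ be the free product of $H$ with a group $\{1,s\}$ of order $2$.
The matrices $R_a$ are commuting involutions and $U^2=I$.
Hence there is a representation $\pi$ of $\Gamma$ that sends $s$ to $U$ and the generators of $H$ to the corresponding $R_a$.
Each $\pi(h)$ with $h\in H$ is diagonal and fixes $e_y$, and it is an $A$-twist unless $h=1$.
The coordinate projection onto $N(A)$ is
\[
P=\prod_{a\in A}\frac{I+R_a}{2}=\frac1{2^d}\sum_{h\in H}\pi(h).
\]
Draw $h_1,\ldots,h_k$ independently and uniformly from $H$, and put $g_j:=h_1s\cdots h_js$.
Then
\[
(T_A^k)_{yy}=\big((PU)^k\big)_{yy}=\mathbb{E}\,\pi(g_k)_{yy}.
\]
If $g_k\in H$, then $\pi(g_k)_{yy}=1$.
Otherwise, $g_k$ has reduced form $h_0'sh_1's\cdots sh_l'$ with $1\leq l\leq k$ and $h_1',\ldots,h_{l-1}'\neq1$.
In this case, Lemma~\ref{lem.key} gives $|\pi(g_k)_{yy}|\leq2(d+2)^{k+1}/\sqrt q$.

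It remains to compute $\mathbb{P}\{g_k\in H\}$.
Join each coset $gH$ to the cosets $ghsH$ for $h\in H$.
By the uniqueness of reduced forms, the resulting graph is a $2^d$-regular tree, on which $H,g_1H,g_2H,\ldots$ is a simple random walk.
Proposition~\ref{prop.km} then gives $\mathbb{P}\{g_k\in H\}=m_k(2^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bulk}]
Take $q$ large enough that $N(A)$ is nonempty.
The function $\psi(t):=\varphi(vt)-\varphi(0)$ is $v$-Lipschitz and bounded by $v$ on $[-1,1]$.
By Jackson's theorem, for each $k\geq1$ there is a polynomial $f$ of degree at most $k$ with $|f-\psi|\lesssim v/k$ on $[-1,1]$.
In particular, the Chebyshev coefficients of $f$ are $O(v)$.
By the three-term recurrence, the absolute values of the coefficients of the $j$th Chebyshev polynomial sum to at most $3^j$, and so those of $f$ sum to $O(v3^k)$.

Both measures in the theorem are supported in $[-v,v]$.
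We replace $\psi$ by $f$, apply Lemma~\ref{lem.moments} to each monomial, and average over $y\in N(A)$ to obtain
\[
\bigg|\int_\mathbb{R}\varphi~d\mu_{vT_A}-\int_\mathbb{R}\varphi~d\mu_{\KM(v)}\bigg|
\lesssim_d\frac1k+\frac{(3d+6)^k}{\sqrt q}.
\]
The choice $k=\lceil\log q/(4\log(3d+6))\rceil$ gives the result.
\end{proof}

We turn to the extreme eigenvalues.
Let $\rho_d:=2^{1-d}\sqrt{2^d-1}$ denote the edge of the limiting spectrum of $T_A$, and note that $2^{-d/2}\leq\rho_d\leq2^{1-d/2}$.
The error in Lemma~\ref{lem.moments} grows only exponentially in $k$, so we may take $k$ proportional to $\log q$.

\begin{lemma}
\label{lem.outliers}
Suppose $|A|=d\geq1$ and $R\geq1$.
Let $\Pi$ be the spectral projection of $T_A$ associated with the eigenvalues of magnitude greater than $R\rho_d$.
Then for every $y\in N(A)$,
\[
\Pi_{yy}\leq(2d+5)R^2\cdot q^{-(\log_2R)/L_d}.
\]
\end{lemma}

\begin{proof}
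Let $k\geq0$ be the largest even integer not exceeding $(\log_2q)/L_d$.
Since $(d+2)/\rho_d\leq2^{L_d/2}$, we have $(d+2)^k\leq\rho_d^k\sqrt q$.
Also, $m_k(2^d)\leq\rho_d^k$.
Lemma~\ref{lem.moments} then gives
\[
(R\rho_d)^k\,\Pi_{yy}\leq(T_A^k)_{yy}\leq(2d+5)\rho_d^k,
\]
and the claim follows from $k\geq(\log_2q)/L_d-2$.
\end{proof}

Summing over $y$ shows that, in every localization, only a polynomially small fraction of the eigenvalues exceed the edge by a fixed factor.
To reduce their number to zero, we add random vertices to $A$ one at a time.
Each new vertex divides the edge by roughly $\sqrt2$.
The next lemma shows that all but a small fraction of the delocalized outliers keep pace.

\begin{lemma}
\label{lem.one more vertex}
Let $T$ be a real symmetric matrix indexed by $N\subseteq\F_q$, and fix $\lambda>0$.
Let $\Pi$ be the spectral projection of $T$ associated with $(\lambda,\infty)$, and suppose $\Pi_{xx}\leq\theta$ for every $x\in N$.
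Draw $a$ uniformly from $\F_q$, and let $T'$ be the principal submatrix of $T$ indexed by $N\cap N(\{a\})$.
Then
\[
\mathbb{E}\,n(T',2\sqrt2\lambda)\leq n(T,4\lambda)+25\theta\cdot n(T,\lambda).
\]
\end{lemma}

\begin{proof}
Let $\Pi'$ be the spectral projection of $T$ associated with $(4\lambda,\infty)$, and let $Q$ be the coordinate projection onto $N\cap N(\{a\})$.
Comparing eigenvalues gives $T\preceq\lambda I+3\lambda\Pi+\|T\|_{2\to2}\Pi'$, and so
\[
QTQ\preceq\lambda I+3\lambda\,Q\Pi Q+\|T\|_{2\to2}\,Q\Pi'Q.
\]
The last term has rank at most $n(T,4\lambda)$, and $1+3\cdot\frac35<2\sqrt2$.
Since $Q\Pi Q$ and $\Pi Q\Pi$ have the same nonzero eigenvalues, the min-max principle implies
\begin{equation}
\label{eq.count}
n(T',2\sqrt2\lambda)\leq n(T,4\lambda)+n(\Pi Q\Pi,\tfrac35).
\end{equation}
Let $D$ be the diagonal matrix with $D_{xx}=\chi(x-a)$ for $x\in N$.
Then $Q\preceq\frac12(I+D)$, so that $\Pi Q\Pi\preceq\frac12(I+\Pi D\Pi)$ and
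\[
n(\Pi Q\Pi,\tfrac35)\leq n(\Pi D\Pi,\tfrac15)\leq25\|\Pi D\Pi\|_F^2.
\]
Finally, the identity $S^2=qI$ says that $\mathbb{E}\,D_{xx}D_{yy}=1_{\{x=y\}}-1/q$.
Therefore,
\[
\mathbb{E}\|\Pi D\Pi\|_F^2
=\sum_{x,y\in N}\Pi_{xy}^2\,\mathbb{E}\,D_{xx}D_{yy}
\leq\sum_{x\in N}\Pi_{xx}^2
\leq\theta\cdot n(T,\lambda).
\]
Combining these estimates with \eqref{eq.count} proves the lemma.
\end{proof}

We apply this estimate along a geometric sequence of thresholds.
The savings accumulate quadratically because Lemma~\ref{lem.outliers} improves as the threshold increases.

\begin{proof}[Proof of Theorem~\ref{thm.edge}]
We may assume that $q$ is large in terms of $d$.
Draw $a_1,\ldots,a_d$ independently and uniformly from $\F_q$, and put $A_j:=\{a_1,\ldots,a_j\}$.
Fix a sign $\sigma\in\{\pm1\}$.
For $1\leq j\leq d$ and integers $l\geq0$, define
\[
\lambda_{j,l}:=4^l\cdot2^{1-j/2},
\qquad
E_{j,l}:=\mathbb{E}\big[n(\sigma T_{A_j},\lambda_{j,l})\cdot1_{\{|A_j|=j\}}\big].
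\]
We claim that
\begin{equation}
\label{eq.claim}
E_{j,l}\lesssim_{d,l}q^{1-l(l-1)/L_d}.
\end{equation}
This holds when $l=0$ since $E_{j,0}\leq q$.
It also holds when $j=1$, since $\lambda_{1,l}>1$ forces $E_{1,l}=0$.

Now take $j<d$, and condition on distinct values of $a_1,\ldots,a_j$.
We apply Lemma~\ref{lem.one more vertex} with $T=\sigma T_{A_j}$, $\lambda=\lambda_{j,l}$ and $a=a_{j+1}$.
Since $\lambda_{j,l}\geq4^l\rho_j$ and $L_j\leq L_d$, Lemma~\ref{lem.outliers} allows us to take $\theta\lesssim_{d,l}q^{-2l/L_d}$.
Moreover, $4\lambda_{j,l}=\lambda_{j,l+1}$ and $2\sqrt2\lambda_{j,l}=\lambda_{j+1,l+1}$.
As $|A_{j+1}|=j+1$ implies $|A_j|=j$, taking expectations gives
\[
E_{j+1,l+1}\lesssim_{d,l}E_{j,l+1}+q^{-2l/L_d}E_{j,l}.
\]
Since $l(l-1)+2l=(l+1)l$, we obtain \eqref{eq.claim} by induction on $j$.

The event $|A_d|=d$ has probability at least $1/2$, and conditioned on this event, $A_d$ is a uniformly random subset of size $d$.
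The first assertion now follows from Markov's inequality and \eqref{eq.claim}, applied with $(j,l)=(d,i)$ and both choices of $\sigma$.

For the second assertion, take $i=\lceil\sqrt{2L_d}\rceil+1\lesssim\sqrt d$, so that the exceptional probability is $O_d(1/q)$.
Applying $|N(A_j)|=2^{-j}q+O(j\sqrt q)$ for each $j<d$ shows that a $2^{-\binom d2}+o(1)$ fraction of all subsets of size $d$ are cliques.
Hence an $O_d(1/q)$ fraction of the $d$-cliques are exceptional, and \eqref{eq.clique} gives the desired bound for the rest.
\end{proof}

\section{Proof of Lemma~\ref{lem.key}}

We will follow the vector $\sqrt q\,e_y$ through the product in Lemma~\ref{lem.key}, approximating it at each stage by the trace function of a sheaf.
Such a function is bounded by the rank of the sheaf.
The danger is that some stage might return to a multiple of $\chi(\,\cdot-y)$, which $U$ would send back to a spike.
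We rule this out by showing that the ranks strictly increase.
The bookkeeping below is that of Katz's algorithm for rigid local systems~\cite[Chapters~5 and~6]{Katz:96}, where twists are instead chosen to make the rank decrease.

Fix $A$, $y$ and $D_1,\ldots,D_{k-1}$ as in the lemma, and select nonempty sets $Z_j\subseteq A$ such that $D_j$ agrees with $\chi_{Z_j}$ on $\F_q\setminus A$.
Put
\[
B:=A\cup\{y\},\qquad A^*:=A\cup\{\infty\},\qquad X:=\mathbb{A}^1_{\F_q}\setminus B,
\]
so that $X$ is the projective line with $d+2$ rational points removed.

Fix a prime $\ell\nmid q$ and identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$.
By a \textbf{sheaf}, we mean a lisse $\overline{\mathbb{Q}}_\ell$-sheaf on $X$.
It is \textbf{pure of weight $w$} if the eigenvalues of geometric Frobenius at each closed point of degree $e$ have magnitude $q^{ew/2}$.
The \textbf{trace function} $t_\cF(x)$ is the trace of Frobenius on the stalk of $\cF$ at $x\in X(\F_q)$.
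For $Z\subseteq\F_q$, let $\cL_Z$ denote the Kummer sheaf on $\mathbb{A}^1\setminus Z$ with trace function $\chi_Z$.
It has rank one, is pure of weight $0$, and is tame.
The following estimates come from~\cite[1.8.1 and 3.3.1]{Deligne:80}, together with the Grothendieck--Lefschetz trace formula and the Euler--Poincar\'e formula.

\begin{proposition}[Deligne]
\label{prop.deligne}
Let $\cF$ be a sheaf of rank $r$ that is pure of weight $w$.
\begin{itemize}
\item[(i)]
At each point of $B\cup\{\infty\}$, the eigenvalues of Frobenius on the inertia invariants of $\cF$ have magnitude at most $q^{w/2}$.
\item[(ii)]
If $\cF$ is tame, geometrically irreducible and not geometrically constant, then
\[
\bigg|\sum_{x\in X(\F_q)}t_\cF(x)\bigg|\leq dr\cdot q^{(w+1)/2}.
\]
\end{itemize}
\end{proposition}

At each $s\in B\cup\{\infty\}$, fix a topological generator of the tame inertia group.
Its action $M_s(\cF)$ on a tame sheaf $\cF$ is the \textbf{local monodromy} at $s$, and $\cF$ is \textbf{ramified} at $s$ if $M_s(\cF)\neq I$.
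For example, when $Z\subseteq B$, the local monodromy of $\cL_Z$ is $-1$ on $Z$, it is $1$ on $B\setminus Z$, and it is $(-1)^{|Z|}$ at $\infty$.
Given an operator $M$ on a vector space $V$, let $\overline M$ denote the induced operator on $V/\ker(M-I)$.
We write $\sim$ for similarity.

We will use the \textbf{middle convolution} with $\chi$.
Its construction and stalks are described in~\cite[\S\S2.8--2.9]{Katz:96}, and its irreducibility and local monodromy in~\cite[\S3.3 and \S5.1]{Katz:96}.
Purity follows from the description of the stalks and~\cite[3.2.3]{Deligne:80}.

\begin{proposition}[Katz]
\label{prop.katz}
Let $\cH$ be a tame, geometrically irreducible sheaf that is pure of weight $w$ and ramified at two or more points of $B$.
There is a tame, geometrically irreducible sheaf $\cG=\MC(\cH)$, pure of weight $w+1$, with the following properties.
\begin{itemize}
\item[(i)]
For $x\in X(\F_q)$, the stalk of $\cG$ at $x$, with its Frobenius action, is
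\[
H^1\big(\mathbb{P}^1_{\overline{\F}_q},\iota_*(\cH\otimes\cL_{\{x\}})\big),
\]
where $\iota$ is the inclusion of $X\setminus\{x\}$ in $\mathbb{P}^1$.
\item[(ii)]
For every $s\in B$, it holds that $\overline{M_s(\cG)}\sim-\overline{M_s(\cH)}$.
\item[(iii)]
There is an operator $M$ on a space of dimension $\sum_{s\in B}\rank(M_s(\cH)-I)$ such that $M_\infty(\cH)\sim\overline M$ and $M_\infty(\cG)\sim\overline{(-M)}$.
\end{itemize}
\end{proposition}

Call a sheaf $\cF$ \textbf{admissible} if it is tame, geometrically irreducible and pure, and it satisfies $\rank(M_y(\cF)-I)=1$.
For an operator $M$, let $\nu^\pm(M):=\dim\ker(M\mp I)$ count the Jordan blocks with eigenvalue $\pm1$.
We only need to track two numbers at each point of $A^*$:
\[
u_s^\pm(\cF):=\nu^\pm(M_s(\cF))\quad(s\in A),
\qquad
u_\infty^\pm(\cF):=\nu^\mp(M_\infty(\cF)).
\]
Reversing the signs at $\infty$ allows us to treat all of these points alike.

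\begin{lemma}
\label{lem.one convolution}
Suppose $\cH$ is admissible of rank $r$ and ramified at two or more points of $B$.
Then $\cG:=\MC(\cH)$ is admissible, and its rank $r'$ satisfies each of the following:
\begin{itemize}
\item[(i)] $r'-u_s^+(\cG)=r-u_s^+(\cH)$ for every $s\in A^*$.
\item[(ii)] $u_s^-(\cG)\leq u_s^+(\cH)$ for every $s\in A^*$.
\item[(iii)] $r+r'=1+\sum_{s\in A^*}(r-u_s^+(\cH))$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing from an operator $M$ to $\overline M$ shortens each Jordan block with eigenvalue $1$ by one, and leaves the other blocks unchanged.
Thus the dimension drops by $\nu^+(M)$, and
\begin{equation}
\label{eq.jordan}
\nu^-(\overline M)=\nu^-(M),\qquad\nu^+(\overline M)\leq\nu^+(M).
\end{equation}
Comparing dimensions in Proposition~\ref{prop.katz}(ii) at $s=y$ shows that $\cG$ is admissible.
For (i) and (ii), there are two cases.

\textbf{Case I:} $s\in A$.
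The same comparison of dimensions gives (i).
For (ii), we use \eqref{eq.jordan} to get
\[
u_s^-(\cG)=\nu^-\big(\overline{M_s(\cG)}\big)=\nu^+\big(\overline{M_s(\cH)}\big)\leq u_s^+(\cH).
\]

\textbf{Case II:} $s=\infty$.
Take $M$ from Proposition~\ref{prop.katz}(iii), acting on a space of dimension $m$.
Then \eqref{eq.jordan} gives
\[
r=m-\nu^+(M),\quad r'=m-\nu^-(M),\quad u_\infty^+(\cH)=\nu^-(M),\quad u_\infty^+(\cG)=\nu^+(M).
\]
Both sides of (i) therefore equal $m-\nu^+(M)-\nu^-(M)$.
In addition, $u_\infty^-(\cG)\leq\nu^+(-M)=u_\infty^+(\cH)$, which is (ii).

Finally, admissibility gives $m=1+\sum_{s\in A}(r-u_s^+(\cH))$.
Substituting this into $r'=m-u_\infty^+(\cH)$ proves (iii).
\end{proof}

Mirroring the product in Lemma~\ref{lem.key}, we define
\[
\cF_1:=\cL_{\{y\}},\qquad\cH_j:=\cF_j\otimes\cL_{Z_j},\qquad\cF_{j+1}:=\MC(\cH_j)\qquad(1\leq j<k).
\]
Let $r_j$ denote the rank of $\cF_j$, and put $r_0:=0$.

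\begin{lemma}
\label{lem.ranks}
Each $\cH_j$ is admissible and ramified at two or more points of $B$, so the above sheaves are well defined.
Each $\cF_j$ is admissible and pure of weight $j-1$, with
\[
j\leq r_j\leq(d+1)^{j-1}.
\]
\end{lemma}

\begin{proof}
We induct on $j$, proving at the same time that
\begin{align}
\label{eq.invariant 1}
r_j+r_{j-1}&=1+\sum_{s\in A^*}\big(r_j-u_s^+(\cF_j)\big),\\
\label{eq.invariant 2}
u_s^+(\cF_j)-u_s^-(\cF_j)&\geq r_j-r_{j-1}\geq1\qquad(s\in A^*).
\end{align}
The sheaf $\cF_1$ is admissible of rank $1$ and weight $0$, with $u_s^+(\cF_1)=1$ and $u_s^-(\cF_1)=0$ for every $s\in A^*$.
This gives the base case.

Suppose the claims hold for $\cF_j$, where $j<k$.
Since $y\notin Z_j$, the sheaf $\cH_j$ is admissible.
If $j=1$, it is ramified at $y$ and on $Z_1$.
If $j\geq2$, it is geometrically irreducible of rank at least $2$.
The geometric tame fundamental group of $\mathbb{A}^1$ with at most one point removed is abelian, so again $\cH_j$ is ramified at two or more points of $B$.
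Thus $\cF_{j+1}$ is defined, admissible and pure of weight $j$.

Let $Z_j^*$ equal $Z_j$ if $|Z_j|$ is even, and $Z_j\cup\{\infty\}$ otherwise.
Since $Z_j$ is nonempty, we have $|Z_j^*|\geq2$.
Tensoring with $\cL_{Z_j}$ exchanges $u_s^+$ and $u_s^-$ for $s\in Z_j^*$, and preserves them at the other points of $A^*$.
We subtract \eqref{eq.invariant 1} from Lemma~\ref{lem.one convolution}(iii) and then apply \eqref{eq.invariant 2} to get
\[
r_{j+1}-r_{j-1}=\sum_{s\in Z_j^*}\big(u_s^+(\cF_j)-u_s^-(\cF_j)\big)\geq2(r_j-r_{j-1}).
\]
That is, $r_{j+1}-r_j\geq r_j-r_{j-1}\geq1$.
Parts (i) and (iii) of Lemma~\ref{lem.one convolution} give \eqref{eq.invariant 1} for $j+1$.
Parts (i) and (ii) give
\[
u_s^+(\cF_{j+1})-u_s^-(\cF_{j+1})\geq u_s^+(\cF_{j+1})-u_s^+(\cH_j)=r_{j+1}-r_j,
\]
which establishes \eqref{eq.invariant 2} for $j+1$.
Finally, since $|A^*|=d+1$, part (iii) implies $r_{j+1}\leq1+dr_j\leq(d+1)r_j$.
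\end{proof}

It remains to compare these sheaves with the matrix product.
Define a vector $f_j$ indexed by $\F_q\cup\{\infty\}$ by
\[
f_j(x):=\begin{cases}(-\sqrt q)^{1-j}\,t_{\cF_j}(x)&\text{if }x\in X(\F_q),\\0&\text{if }x\in B\cup\{\infty\}.\end{cases}
\]
Purity gives $\|f_j\|_\infty\leq r_j$.

\begin{lemma}
\label{lem.tracking}
For every $1\leq j<k$, it holds that $\|UD_jf_j-f_{j+1}\|_2\leq(d+2)^2r_j$.
\end{lemma}

\begin{proof}
Since $f_j$ vanishes on $B\cup\{\infty\}$, every $x\in\F_q\cup\{\infty\}$ satisfies
\begin{equation}
\label{eq.step}
(UD_jf_j)(x)=-(-\sqrt q)^{-j}\sum_{z\in X(\F_q)}S_{xz}\,t_{\cH_j}(z).
\end{equation}

\textbf{Case I:} $x\in X(\F_q)$.
We apply the trace formula on $\mathbb{P}^1$ to $\iota_*(\cH_j\otimes\cL_{\{x\}})$.
Its local monodromy at $x$ is $-I$, so its stalk at $x$ vanishes, as do its $H^0$ and $H^2$.
By Proposition~\ref{prop.deligne}(i), each of the $d+2$ points of $B\cup\{\infty\}$ contributes a trace of magnitude at most $r_jq^{(j-1)/2}$.
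Proposition~\ref{prop.katz}(i) and $\chi(z-x)=S_{xz}$ then give
\[
\bigg|\sum_{z\in X(\F_q)}S_{xz}\,t_{\cH_j}(z)+t_{\cF_{j+1}}(x)\bigg|\leq(d+2)r_jq^{(j-1)/2}.
\]
By \eqref{eq.step}, this means $|(UD_jf_j-f_{j+1})(x)|\leq(d+2)r_j/\sqrt q$.

\textbf{Case II:} $x\in B\cup\{\infty\}$.
The summand in \eqref{eq.step} is the trace function of $\cH_j\otimes\cL_{\{x\}}$ when $x\in B$, and of $\cH_j$ when $x=\infty$.
This sheaf is tame, geometrically irreducible and pure of weight $j-1$.
By Lemma~\ref{lem.ranks}, it is ramified at some point of $B\setminus\{x\}$, so it is not geometrically constant.
Proposition~\ref{prop.deligne}(ii) gives $|(UD_jf_j)(x)|\leq dr_j$, while $f_{j+1}(x)=0$.

Summing over both cases, we conclude that
\[
\|UD_jf_j-f_{j+1}\|_2^2\leq(d+2)^2r_j^2+(d+2)d^2r_j^2\leq(d+2)^4r_j^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.key}]
Put $\xi:=\sqrt q\,UD_{k-1}U\cdots UD_1Ue_y$.
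The vectors $\sqrt q\,Ue_y$ and $f_1$ differ only on $A^*$, and $\|\sqrt q\,Ue_y-f_1\|_2=\sqrt{d+1}$.
Each $UD_j$ has operator norm at most $1$.
Lemmas~\ref{lem.ranks} and~\ref{lem.tracking} and the triangle inequality therefore give
\[
\|\xi-f_k\|_2\leq(d+2)^2\bigg(1+\sum_{j=1}^{k-1}(d+1)^{j-1}\bigg)\leq(d+2)^2(d+1)^{k-1}.
\]
It follows that
\[
\|\xi\|_\infty\leq\|f_k\|_\infty+\|\xi-f_k\|_2\leq\big(1+(d+2)^2\big)(d+1)^{k-1}\leq2(d+2)^{k+1},
\]
and dividing by $\sqrt q$ completes the proof.
\end{proof}

\end{document}
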